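\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
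\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vom}{\boldsymbol{\omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\play}{\operatorname{play}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Price of Exceeding $\frac14(1-m)$: Offline and Bandit\\ DR-Submodular Maximization over General Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the maximization of a non-negative DR-submodular function over a convex set $\cK\subseteq[0,1]^n$, and let $m$ be the least $\ell_\infty$-norm of a point of $\cK$. Mualem and Feldman~\cite{MF} obtained an online $\frac14(1-m)$-approximation with $O(\sqrt T)$ regret from gradient feedback, and proved that no sub-exponential time algorithm improves this ratio by a constant. Under bandit feedback, the best regret known for this ratio is of order $T^{4/5}$. We give a polynomial time bandit algorithm with a strictly larger ratio, whose regret is polynomial in $n$ and \emph{does not grow with $T$}. When the observed values are noisy, its regret is $\poly(n)\sqrt T$, which is optimal in $T$. The algorithm works against an adaptive adversary and requires neither smoothness nor a Lipschitz condition. We also determine how far the ratio can be raised. For every $m\in[0,1]$ and $\eps\le1/200$, the number of oracle calls necessary and sufficient for a $(\frac14(1-m)+\eps)$-approximation is $(1/\eps)^{\Theta(\eps^2n)}$, up to factors polynomial in $n$. Hence, when $\cK$ is accessed through an oracle, the ratio attainable in polynomial time is $\frac14(1-m)+\Theta(n^{-1/2})$, both offline and online.
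\end{abstract}

\section{Introduction}

DR-submodular functions model diminishing returns in continuous domains, and they form one of the main classes of non-concave objectives that can be maximized with provable guarantees. The guarantees available depend heavily on the constraint. As soon as an application imposes a lower bound, such as a minimum investment or a minimum size for a summary, the feasible set $\cK\subseteq[0,1]^n$ ceases to be down-closed. For non-monotone objectives over such sets, Vondr\'ak~\cite{Von} ruled out every constant approximation ratio.

D\"urr et al.~\cite{DTST} proposed to measure the ratio in terms of $m=\min_{\vx\in\cK}\|\vx\|_\infty$, and Th\u{a}ng and Srivastav~\cite{TS} carried this idea over to the online setting. The algorithms of both works need sub-exponential time. Du~\cite{Du} reached the ratio $\frac14(1-m)$ offline in polynomial time. Mualem and Feldman~\cite{MF} matched it online, with regret $O(\sqrt T)$ over $T$ time steps, and showed that it cannot be improved by any constant in sub-exponential time. Later works kept this ratio and weakened the feedback, at the price of a larger regret (see Table~\ref{tab}). This leaves two questions.
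\begin{itemize}
\item What is the optimal dependence of the regret on $T$ at the ratio $\frac14(1-m)$? Does it deteriorate when the algorithm sees only the value of the point it plays?
\item Is $\frac14(1-m)$ the exact limit of polynomial time algorithms? What does it cost to exceed it by $\eps$, where $\eps$ may depend on the dimension?
\end{itemize}
We answer both questions. The answers are related: the ratio can be exceeded, and the surplus pays for exploration. Throughout the paper we write
\[
\Gamma=\poly(n)\cdot(1/\eps)^{O(\eps^2n)},
\]
where the polynomial and the hidden constant are absolute. In particular, $\Gamma=\poly(n)$ whenever $\eps=O(n^{-1/2})$.

\paragraph{Online setting.}
For every $\eps\le1/100$ we give a bandit algorithm with approximation ratio $\frac14(1-m)+\eps$, time $\Gamma$ per step, and regret $\Gamma\cdot(U+\sigma\sqrt T)$ (Theorem~\ref{thm:online}). Here $U$ bounds the objectives on $\cK$, and $\sigma^2$ bounds the variance of the noise in the observations. Taking $\eps=1/(100\sqrt n)$ gives a polynomial time algorithm whose regret is $\poly(n)\cdot U$ for exact observations, however large $T$ is. The dependence on $U$, $\sigma$ and $T$ is optimal (Observation~\ref{obs:regret}). The bound involves no smoothness parameter, Lipschitz constant or inner radius of $\cK$.

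\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Reference & Feedback per step & Ratio & Regret in $T$\\
\hline
\cite{MF} & $O(\sqrt T)$ gradients & $\frac14(1-m)$ & $T^{1/2}$\\
\cite{Zhang,PA} & one gradient & $\frac14(1-m)$ & $T^{1/2}$\\
\cite{PA} & one noisy value, at a point of choice & $\frac14(1-m)$ & $T^{3/4}$\\
\cite{Zhang,PA} & bandit (exact or noisy) & $\frac14(1-m)$ & $T^{4/5}$\\
Theorem~\ref{thm:online} & noisy bandit & $\frac14(1-m)+\Omega(n^{-1/2})$ & $T^{1/2}$\\
Theorem~\ref{thm:online} & exact bandit & $\frac14(1-m)+\Omega(n^{-1/2})$ & $1$\\
\hline
\end{tabular}
\caption{Polynomial time online algorithms for general convex sets. Only the dependence of the regret on $T$ is shown.}\label{tab}
\end{table}

Our polynomial in $n$ has a high degree, and our algorithm needs function values. The bounds of~\cite{MF,Zhang,PA} for gradient feedback have no explicit dependence on $n$, so they remain better for moderate horizons.

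\paragraph{Offline setting.}
We obtain a $(\frac14(1-m)+\eps)$-approximation in time $\Gamma$, with no additive error (Theorem~\ref{thm:offline}). For $m=1$, where the earlier guarantees are vacuous, this is an $\Omega(n^{-1/2})$-approximation in polynomial time. We then prove that $(1/\eps)^{\Omega(\eps^2n)}/\poly(n)$ oracle calls are necessary, for every $m$ (Theorem~\ref{thm:hard}). Thus, for every constant $C$ the surplus $C/\sqrt n$ is attainable in polynomial time for all large $n$, while no surplus $\omega(1/\sqrt n)$ is.

The hardness result of~\cite{MF} uses an explicit polytope and hides the objective. Ours uses one explicit quadratic objective and hides part of $\cK$ behind an oracle. The two results therefore complement each other. Our lower bound applies to every algorithm that reaches $\cK$ by linear optimization, separation, projection or any other convex minimization, as the algorithms mentioned above do.

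\subsection{Related work}

\paragraph{Offline DR-submodular optimization.}
For down-closed sets, the ratio $0.401$ of Buchbinder and Feldman~\cite{BF} was recently improved to $4/9$ by Aggarwal and Lu~\cite{AL1} and to $2\sqrt3-3$ by Aggarwal and Du~\cite{AD}. These results do not apply to general convex sets. Feige et al.~\cite{FMV} proved a query lower bound of $e^{\Omega(\eps^2n)}$ for exceeding the ratio $1/2$ by $\eps$ in unconstrained submodular maximization. Lower bounds that hide the feasible set behind an oracle were given by Brieden et al.~\cite{BGK} for the diameter of a convex body, and by Bruggmann and Zenklusen~\cite{BZ} for submodular set functions.

\paragraph{Online DR-submodular optimization.}
The works closest to ours are those of Zhang et al.~\cite{Zhang} and Pedramfar and Aggarwal~\cite{PA}. They reduce the problem to online linear optimization using a weighted average of gradients along a segment. We use the same average, and our Lemma~\ref{lem:compare} is their inequality with two additional terms. The rate $T^{4/5}$ also appears in the recent bandit algorithm of~\cite{AL2} for down-closed sets. We further use projected gradient ascent~\cite{Zin}, one-point gradient estimates~\cite{FKM}, barycentric spanners~\cite{AK}, and the familiar idea of enumerating a few valuable elements of the optimum (see, e.g.,~\cite{Svi}). Logarithmic barriers were used to create a favorable term in a regret bound by Agarwal et al.~\cite{ALNS}, through a different mechanism.

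\subsection{Paper organization}
Section~\ref{sec:prelim} fixes the model and collects basic tools. Section~\ref{sec:offline} develops the inequalities that produce the surplus, and reduces the offline result to the online one. Section~\ref{sec:online} presents the online algorithm, and Section~\ref{sec:hard} proves the lower bounds. Two routine proofs are deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Vectors are compared coordinate-wise, and $\vee$ and $\wedge$ denote the coordinate-wise maximum and minimum. A function $F\colon[0,1]^n\to\bR$ is \emph{DR-submodular} if $F(\va+\vv)-F(\va)\ge F(\vb+\vv)-F(\vb)$ whenever $\va\le\vb$, $\vv\ge0$ and all four points lie in the cube. By telescoping, it is equivalent to require this only when $\vv$ has a single non-zero coordinate. An \emph{objective} is a continuous, non-negative, DR-submodular function on $[0,1]^n$. Every objective is concave along non-negative directions and obeys $F(\vx)+F(\vy)\ge F(\vx\vee\vy)+F(\vx\wedge\vy)$.

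The set $\cK\subseteq[0,1]^n$ is non-empty, compact and convex. It is accessed through an oracle that receives a lower semicontinuous convex function $\phi\colon\bR^n\to\bR\cup\{\infty\}$ and returns a minimizer of $\phi$ over $\cK$. Our lower bound allows every such $\phi$. Our algorithms use only linear functions, the $\ell_\infty$-norm, the function $-\sum_i\ln x_i$, and convex quadratics restricted by linear inequalities. As is customary in this area, we treat these convex programs as solved exactly, and count real arithmetic operations and oracle calls at unit cost. We fix a point $\vu\in\cK$ with $\|\vu\|_\infty=m$, and write $\mu=1-m$.

The online problem has $T$ time steps. In step $t$ the adversary chooses an objective $F_t$ that is at most $U$ on $\cK$. This choice may depend on everything that happened in earlier steps. The algorithm then plays a point $\vz_t\in\cK$ and observes a single number $\nu_t$. Conditioned on everything that precedes it, $\nu_t$ has mean $F_t(\vz_t)$ and variance at most $\sigma^2$. The algorithm knows $U$ and $\sigma\sqrt T$. It has ratio $\alpha$ and regret $\mathcal R$ if
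\[
\bE\Big[\sum_{t=1}^TF_t(\vz_t)\Big]\ge\alpha\cdot\bE[\OPT]-\mathcal R,
\qquad\text{where}\qquad
\OPT=\max_{\vx\in\cK}\sum_{t=1}^TF_t(\vx).
\]

The first two parts of the following lemma are standard (see~\cite{HSK,FNS,MF}). Since we do not assume differentiability, we prove the lemma in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
For every objective $F$, vectors $\vx,\vy\in[0,1]^n$ and $\lambda\in[0,1]$:
\begin{enumerate}
\item[(a)] $F((1-\lambda)\vx+\lambda\vy)-F(\vx)\ge\lambda[F(\vx\vee\vy)+F(\vx\wedge\vy)-2F(\vx)]$;
\item[(b)] $F(\vx\vee\vy)\ge(1-\|\vx\|_\infty)F(\vy)$;
\item[(c)] $F((1-\lambda)\vx+\lambda\vy)\ge(1-\lambda)^2F(\vx)$.
\end{enumerate}
\end{lemma}

When designing algorithms, we delete the coordinates that vanish on all of $\cK$, and we assume that $\cK$ has more than one point. Let $V$ be the linear span of $\cK-\cK$, let $d=\dim V$, and let $R=32n^2$. The next lemma, also proved in Appendix~\ref{app}, supplies a center for $\cK$ and a norm adapted to it.

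\begin{lemma}\label{lem:center}
One can compute in polynomial time a positive vector $\vc\in\cK$ and an inner product $\ip{\cdot}{\cdot}$ on $V$, with norm $\|\cdot\|$, such that:
\begin{enumerate}
\item[(a)] $\vc+\vw\in\cK$ for every $\vw\in V$ with $\|\vw\|\le1$, and the diameter of $\cK$ is at most $R$;
\item[(b)] $\sum_iy_i/c_i\le2n$ for every $\vy\in\cK$;
\item[(c)] $|v_i|\le c_i\|\vv\|$ for every $\vv\in V$, and $y_i\le(R+1)c_i$ for every $\vy\in\cK$;
\item[(d)] $\max_{\vx\in\cK}F(\vx)\le(R+1)^2F(\vc)$ for every objective $F$.
\end{enumerate}
\end{lemma}

In Sections~\ref{sec:offline} and~\ref{sec:online}, gradients, projections, balls and spheres in $V$ refer to this inner product. Given $\delta\in(0,1)$ and an objective $F$, define
\[
\play(\vx,\vw)=(1-\delta)\vx+\delta(\vc+\vw)
\qquad\text{and}\qquad
\hat F(\vx)=\bE_{\vw}[F(\play(\vx,\vw))],
\]
where $\vx\in[0,1]^n$ and $\vw$ is uniform in the unit ball of $V$. Note that $\play(\vx,\vw)\in\cK$ whenever $\vx\in\cK$.

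\begin{lemma}\label{lem:smooth}
The function $\hat F$ is an objective, and $\hat F\ge(1-\delta)^2F$. Its restriction to $\cK$ is continuously differentiable, with gradient
\[
\nabla\hat F(\vx)=\frac{d(1-\delta)}{\delta}\cdot\bE_{\vw}[F(\play(\vx,\vw))\,\vw]\in V,
\]
where now $\vw$ is uniform on the unit sphere of $V$.
\end{lemma}
\begin{proof}
For every fixed $\vw$, the function $F(\play(\cdot,\vw))$ is an objective, and it is at least $(1-\delta)^2F$ by Lemma~\ref{lem:basic}(c). Both properties survive averaging. The formula for the gradient is the identity of Flaxman et al.~\cite{FKM} for the average of a continuous function over a ball of radius $\delta$, applied in the affine hull of $\cK$, together with the chain rule.
\end{proof}

Observe that the loss caused by smoothing is multiplicative. This is the reason why no Lipschitz constant appears in our bounds.

\section{Offline Maximization}\label{sec:offline}

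The goal of this section is the following theorem. Its algorithm is the online algorithm of Section~\ref{sec:online}, run on a fixed objective. We develop here the part of the analysis that concerns a single objective.

\begin{theorem}\label{thm:offline}
For every $\eps\in(0,1/200]$, there is a randomized algorithm that runs in time $\Gamma$, evaluates the objective $F$ only at points of $\cK$, and outputs a point $\vz\in\cK$ with
\[
\bE[F(\vz)]\ge\big(\tfrac14(1-m)+\eps\big)\cdot\max_{\vx\in\cK}F(\vx).
\]
\end{theorem}

The known analyses of the ratio $\frac14(1-m)$ discard the term $F(\vx\wedge\vy)$ of Lemma~\ref{lem:basic}(a). Our surplus comes from this term. To bound it from below, we divide the value $F(\vy)$ into shares, one for each coordinate. For a positive vector $\vy$ and a non-negative vector $\vs$, write $\vs(A)=\sum_{i\in A}s_i$ and
\[
h_{\vs}(\vx)=\sum_{i=1}^ns_i\cdot\min\{1,x_i/y_i\},
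\qquad
Q(\vx)=\frac1n\sum_{i=1}^n\frac{y_i}{x_i}.
\]
The vector $\vy$ will always be clear from the context, and $Q$ is evaluated only at positive vectors. The function $h_{\vs}(\vx)$ is non-negative, concave in $\vx$ and linear in $\vs$.

\begin{lemma}\label{lem:shares}
For every objective $F$ and positive vector $\vy\in[0,1]^n$, there is a vector $\vs\ge0$ such that $\vs([n])=F(\vy)$ and $F(\vx\wedge\vy)\ge h_{\vs}(\vx)$ for every $\vx\in[0,1]^n$.
\end{lemma}
\begin{proof}
We use the classical greedy vector of a monotonized submodular function. For $A\subseteq[n]$, let $f(A)$ be the value of $F$ at the vector that agrees with $\vy$ on $A$ and is zero elsewhere. The set function $f$ is non-negative and submodular. Let $\bar f(A)=\min_{B\supseteq A}f(B)$, which is non-negative and monotone. It is also submodular: if $B$ and $B'$ attain the minima for $A$ and $A'$, then
\[
\bar f(A)+\bar f(A')\ge f(B\cup B')+f(B\cap B')\ge\bar f(A\cup A')+\bar f(A\cap A').
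\]
Set $s_1=\bar f(\{1\})$, and $s_i=\bar f([i])-\bar f([i-1])$ for $i\ge2$. Then $\vs\ge0$ and $\vs([n])=\bar f([n])=F(\vy)$. Moreover, for every set $A$,
\[
\vs(A)\le\bar f(\varnothing)+\sum_{i\in A}\big[\bar f(A\cap[i])-\bar f(A\cap[i-1])\big]=\bar f(A)\le f(A).
\]
Now let $A$ contain every $i$ independently with probability $\min\{1,x_i/y_i\}$. Applying Jensen's inequality to one coordinate at a time gives $F(\vx\wedge\vy)\ge\bE[f(A)]\ge\bE[\vs(A)]=h_{\vs}(\vx)$.
\end{proof}

We call $\vs$ the \emph{share vector} of $F$ at $\vy$. Suppose now that the restriction of $F$ to $\cK$ is continuously differentiable. For a \emph{base point} $\vb\in\cK$ and a point $\vx\in\cK$, define, following~\cite{Zhang},
\[
\vg_F(\vb,\vx)=\int_0^{1/2}(1-z)^{-3}\,\nabla F((1-z)\vb+z\vx)\,dz.
\]

\begin{lemma}\label{lem:compare}
Let $F$ be an objective whose restriction to $\cK$ is continuously differentiable, and let $\vs$ be its share vector at a positive vector $\vy\in\cK$. For all $\vb,\vx\in\cK$,
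\[
4F\big(\tfrac12(\vb+\vx)\big)+\ip{\vg_F(\vb,\vx)}{\vy-\vx}\ge(1-\|\vb\|_\infty)F(\vy)+h_{\vs}(\vb)+\tfrac12h_{\vs}(\vx).
\]
\end{lemma}
\begin{proof}
Let $\vp=(1-z)\vb+z\vx$ and $\varphi(z)=F(\vp)$. Dividing Lemma~\ref{lem:basic}(a) by $\lambda$ and letting $\lambda$ tend to $0$ yields
\[
\ip{\nabla F(\vp)}{\vy-\vp}\ge F(\vp\vee\vy)+F(\vp\wedge\vy)-2\varphi(z).
\]
We have $F(\vp\vee\vy)\ge(1-z)(1-\|\vb\|_\infty)F(\vy)$ by Lemma~\ref{lem:basic}(b), and $F(\vp\wedge\vy)\ge(1-z)h_{\vs}(\vb)+zh_{\vs}(\vx)$ by Lemma~\ref{lem:shares} and concavity. Since $\vx-\vp=(1-z)(\vx-\vb)$, it follows that
\[
\ip{\nabla F(\vp)}{\vy-\vx}+2\varphi(z)+(1-z)\varphi'(z)\ge(1-z)\big[(1-\|\vb\|_\infty)F(\vy)+h_{\vs}(\vb)\big]+zh_{\vs}(\vx).
\]
Multiply by $(1-z)^{-3}$ and integrate over $[0,\frac12]$. The terms involving $\varphi$ form the derivative of $(1-z)^{-2}\varphi(z)$, so they contribute $4\varphi(\frac12)-\varphi(0)\le4\varphi(\frac12)$. On the right side, $\int_0^{1/2}(1-z)^{-2}dz=1$ and $\int_0^{1/2}z(1-z)^{-3}dz=\frac12$.
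\end{proof}

For the rest of this section and for Section~\ref{sec:online}, fix $\eps\in[1/(100\sqrt n),1/100]$, and set
\[
\gamma=100\eps,\qquad\delta=\eps/5,\qquad r=\min\{n,\lceil5\gamma^2n\rceil\},\qquad\cK'=(1-\delta)\cK+\delta\vc.
\]
Then $\gamma\le1$ and $\gamma^2n\le r\le6\gamma^2n$. Every point $\vx\in\cK'$ obeys $\vx\ge\delta\vc$.

The next lemma shows that a surplus of order $\gamma$ is available from one of three sources. Either $r$ coordinates hold a large share, or $h_{\vs}(\vx)$ is large, or $Q(\vx)$ is large. We will collect the first kind of surplus by enumeration, the second by Lemma~\ref{lem:compare}, and the third by a logarithmic barrier.

\begin{lemma}\label{lem:three}
Let $\vs\ge0$, and let $J$ index $r$ largest entries of $\vs$. If $\vx$ and $\vy$ are positive and $Q(\vx)\le5$, then $\vs(J)+h_{\vs}(\vx)\ge\gamma\cdot\vs([n])$.
\end{lemma}
\begin{proof}
Let $I=\{i:x_i<\gamma y_i\}$. Then $|I|\le\gamma nQ(\vx)\le5\gamma n$ and $|I|\le n$, so $r\ge\gamma|I|$. By the choice of $J$, this implies $\vs(J)\ge\gamma\cdot\vs(I)$. By the definition of $I$, we also have $h_{\vs}(\vx)\ge\gamma\cdot\vs([n]\setminus I)$.
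\end{proof}

We now describe the enumeration. Let $\cL$ be the family of non-empty sets of the form
\[
\{\vx\in\cK':x_i\ge k_i\delta c_i\text{ for all }i\in J\},
\]
where $J\subseteq[n]$ has size $r$, and the $k_i$ are positive integers with $\sum_{i\in J}k_i\le2n/\delta$.

\begin{lemma}\label{lem:guess}
The family $\cL$ has at most $\eps^{-5r}$ members and can be listed in time $\Gamma$. For every $\vy\in\cK'$ and every set $J$ of size $r$, some $L\in\cL$ contains $\vy$ and satisfies $h_{\vs}(\vx)\ge\frac12\vs(J)$ for all $\vx\in L$ and $\vs\ge0$.
\end{lemma}
\begin{proof}
The number of choices for $J$ and the integers $k_i$ is
\[
\binom nr\binom{\lfloor2n/\delta\rfloor}{r}\le\Big(\frac{2e^2n^2}{\delta r^2}\Big)^r\le\Big(\frac{2e^2}{\delta\gamma^4}\Big)^r\le\eps^{-5r},
\]
and each choice can be tested for emptiness with one oracle call. Given $\vy$ and $J$, let $k_i=\lfloor y_i/(\delta c_i)\rfloor\ge1$. These integers sum to at most $2n/\delta$ by Lemma~\ref{lem:center}(b), and $y_i/2\le k_i\delta c_i\le y_i$. The corresponding set $L$ has both required properties.
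\end{proof}

We end the section by deriving Theorem~\ref{thm:offline} from Theorem~\ref{thm:online}, whose proof does not rely on it.

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
We may assume $\eps\ge1/(200\sqrt n)$, because the claimed running time is polynomial at this value. Let $F^*=\max_{\vx\in\cK}F(\vx)$ and $U=(R+1)^2F(\vc)$. By Lemma~\ref{lem:center}(d), $F^*\le U\le(R+1)^2F^*$. If $U=0$, every point is optimal. Otherwise, run the algorithm of Theorem~\ref{thm:online} with parameter $2\eps$, with $\sigma=0$ and with $F_t=F$, and let $\Gamma'U$ be its regret bound. After $T=\lceil\Gamma'(R+1)^2/\eps\rceil$ steps, the best point played has expected value at least $(\mu/4+2\eps)F^*-\Gamma'U/T\ge(\mu/4+\eps)F^*$.
\end{proof}

\section{Online Maximization}\label{sec:online}

This section proves our main algorithmic result.

\begin{theorem}\label{thm:online}
For every $\eps\in(0,1/100]$, there is a bandit algorithm that uses time $\Gamma$ per step and guarantees, against every adaptive adversary,
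\[
\bE\Big[\sum_{t=1}^TF_t(\vz_t)\Big]\ge\big(\tfrac14(1-m)+\eps\big)\cdot\bE\Big[\max_{\vx\in\cK}\sum_{t=1}^TF_t(\vx)\Big]-\Gamma\cdot(U+\sigma\sqrt T).
\]
When $\sigma=0$, the algorithm does not need to know $T$.
\end{theorem}

As before, it suffices to treat $\eps\ge1/(100\sqrt n)$. After dividing all values by $U+\sigma\sqrt T$, we may assume that $U\le1$ and $\sigma^2\le1/T$. We then have to prove a regret bound of $\Gamma$.

The main difficulty is that the share vector changes over time, and so does the case of Lemma~\ref{lem:three} that applies. We handle this with two time scales. A group of \emph{fast} learners, combined by a \emph{master}, adapts within every short window of time, and collects the $r$ largest shares of that window. One \emph{slow} learner barely moves within such a window, so Lemma~\ref{lem:three} can be applied to its position. The slow learner also follows the barrier $\Psi(\vx)=\frac1n\sum_i\ln x_i$, which obeys
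\begin{equation}\label{eq:barrier}
\ip{\nabla\Psi(\vx)}{\vy-\vx}=Q(\vx)-1
\qquad\text{and}\qquad
\|\nabla\Psi(\vx)\|\le1/\delta
\qquad\text{for }\vx,\vy\in\cK'.
\end{equation}
The second bound follows from Lemma~\ref{lem:center}(c). The weight of the barrier should be proportional to the current value of the optimum, which is unknown. We use the reward of the fast learners in its place.

Formally, every learner $j$ has a base point $\vb_j$, a convex domain $L_j\subseteq\cK'$ and a current point $\vx_{t,j}\in L_j$. The slow learner has index $0$, base point $\vu$ and domain $\cK'$. For every $L\in\cL$ there is a fast learner with base point $\vu$ and domain $L$. One more fast learner has base point $\vc$ and domain $\cK'$. Thus, there are $N=|\cL|+2$ learners. The master holds a distribution $\pi_t$ over the fast learners, and its domain is the probability simplex with the standard inner product. The remaining parameters are
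\begin{gather*}
\theta=\frac{\gamma}{4\mu+\gamma},\qquad G=\frac{8Nn}{\delta^2},\qquad\xi=\frac{\eps}{32R^2},\qquad\zeta=\frac{\xi\delta^2}{12R},\\
H_1=\Big(\frac{6NRG}{\xi}\Big)^2,\qquad H_0=\Big(\frac{9R^3H_1}{\zeta^3}\Big)^2,\qquad\eta(H)=\frac{R}{G\sqrt{3H}}.
\end{gather*}
Note that $\theta\le1$ and $1\le H_1\le H_0$. By Lemma~\ref{lem:guess}, both $H_0$ and the time that Algorithm~\ref{alg} spends per step are of the form $\Gamma$. In the algorithm, $\vp_{t,j}(z)=(1-z)\vb_j+z\vx_{t,j}$, and $\Pi$ denotes projection onto the relevant domain.

\begin{algorithm}[ht]
\DontPrintSemicolon
Choose $\pi_1$ and the points $\vx_{1,j}\in L_j$ arbitrarily.\;
\For{$t=1$ \KwTo $T$}{
Set $\tilde f_{t,j}\leftarrow0$ and $\tilde\vg_{t,j}\leftarrow0$ for every learner $j$. Perform one of the next three lines.\;
\textbf{With probability $1-\delta$:} let $j=0$ with probability $\frac12$, and otherwise draw $j$ from $\pi_t$. Draw $\vw$ from the unit ball, and play $\play(\vp_{t,j}(\frac12),\vw)$.\;
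\textbf{With probability $\delta/2$:} draw a uniformly random learner $j$, and draw $\vw$ from the unit ball. Play $\play(\vp_{t,j}(\frac12),\vw)$, and set $\tilde f_{t,j}\leftarrow\frac{2N}{\delta}\nu_t$.\;
\textbf{With probability $\delta/2$:} draw a uniformly random learner $j$, a uniform $z\in[0,\frac12]$, and $\vw$ from the unit sphere. Play $\play(\vp_{t,j}(z),\vw)$, and set $\tilde\vg_{t,j}\leftarrow\frac{Nd(1-\delta)}{\delta^2(1-z)^3}\nu_t\vw$.\;
Let $\pi_{t+1}\leftarrow\Pi\big(\pi_t+\eta(H_1)\cdot(\tilde f_{t,j})_{j\ne0}\big)$ and $\tilde a_t\leftarrow\sum_{j\ne0}\pi_{t,j}\tilde f_{t,j}$.\;
Let $\vx_{t+1,j}\leftarrow\Pi\big(\vx_{t,j}+\eta(H_1)\cdot\tilde\vg_{t,j}\big)$ for every $j\ne0$.\;
Let $\vx_{t+1,0}\leftarrow\Pi\big(\vx_{t,0}+\eta(H_0)\cdot[\tilde\vg_{t,0}+\theta\tilde a_t\nabla\Psi(\vx_{t,0})]\big)$.\;
}
\caption{\texttt{Two-Speed Gradient Ascent}}\label{alg}
\end{algorithm}

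Let $\cH_t$ be the history up to and including the choice of $F_t$, and let $\bE_t$ denote expectation conditioned on it. Define
\[
f_{t,j}=\hat F_t(\vp_{t,j}(\tfrac12)),\qquad\vg_{t,j}=\vg_{\hat F_t}(\vb_j,\vx_{t,j}),\qquad a_t=\sum_{j\ne0}\pi_{t,j}f_{t,j}.
\]
By the definition of $\hat F_t$ and Lemma~\ref{lem:smooth}, these are the conditional expectations of $\tilde f_{t,j}$, $\tilde\vg_{t,j}$ and $\tilde a_t$. Since rewards are non-negative,
\begin{equation}\label{eq:reward}
\bE_t[F_t(\vz_t)]\ge(1-\delta)\cdot\tfrac12(a_t+f_{t,0}).
\end{equation}
Let $M_t=\max_{\vx\in\cK}F_t(\vx)\le1$ and $M=\sum_tM_t$. Lemma~\ref{lem:center}(d) gives
\begin{equation}\label{eq:clock}
M\le(R+1)^2\sum_tF_t(\vc)\le4R^2\cdot\OPT.
\end{equation}

The master and each of the learners run a process of the form $\vx_{t+1}=\Pi(\vx_t+\eta\tilde\vom_t)$ over a domain of diameter at most $R$. In all cases, $\tilde\vom_t$ is $\nu_t$ times a vector of norm at most $G$ that is fixed before $\nu_t$ is observed. For the slow learner, this follows from~\eqref{eq:barrier} and the fact that at most one of $\tilde\vg_{t,0}$ and $\tilde a_t$ is non-zero. Hence, writing $\vom_t=\bE_t[\tilde\vom_t]$,
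\begin{equation}\label{eq:moments}
\|\vom_t\|\le GM_t
\qquad\text{and}\qquad
\bE_t[\|\tilde\vom_t\|^2]\le G^2(M_t+1/T).
\end{equation}

For the analysis only, we measure time by the values $M_t$. Given $H\ge1$, split $[T]$ from left to right into intervals called \emph{$H$-windows}, closing a window as soon as its sum of $M_t$ reaches $H$ (the last window may fall short). There are at most $M/H+1$ windows, and each window $W$ obeys
\begin{equation}\label{eq:window}
\sum_{t\in W}M_t\le2H
\qquad\text{and}\qquad
\sum_{t\in W}(M_t+1/T)\le3H.
\end{equation}
For every $k$, the history $\cH_t$ determines whether $t$ belongs to the $k$-th window, and whether it is the last step of that window. For a process as above, let
\[
\Reg(W)=\max\Big\{0,\ \max_{\vy}\sum_{t\in W}\ip{\vom_t}{\vy-\vx_t}\Big\},
\]
where $\vy$ ranges over the domain of the process.

\begin{lemma}\label{lem:regret}
A process with step size $\eta=\eta(H)$ obeys $\bE[\sum_W\Reg(W)]\le\frac{6RG}{\sqrt H}(\bE[M]+H)$, where the sum is over the $H$-windows.
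\end{lemma}
\begin{proof}
Let $W$ be the $k$-th window, taken to be empty if there is no such window, and let $p_k=\Pr[W\ne\varnothing]$. Projection does not increase the distance to a point $\vy$ of the domain, so
\begin{equation}\label{eq:step}
\|\vx_{t+1}-\vy\|^2\le\|\vx_t-\vy\|^2+2\eta\ip{\tilde\vom_t}{\vx_t-\vy}+\eta^2\|\tilde\vom_t\|^2.
\end{equation}
Sum this over $W$, and split $\vy-\vx_t$ as $(\vy-\vx_1)+(\vx_1-\vx_t)$ in the terms that involve $\vom_t-\tilde\vom_t$. For $W\ne\varnothing$ this gives
\[
\Reg(W)\le\frac{R^2}{2\eta}+\frac\eta2\sum_{t\in W}\|\tilde\vom_t\|^2+R\Big\|\sum_{t\in W}(\vom_t-\tilde\vom_t)\Big\|+\Big|\sum_{t\in W}\ip{\vom_t-\tilde\vom_t}{\vx_1-\vx_t}\Big|.
\]
By~\eqref{eq:moments} and~\eqref{eq:window}, $\bE[\sum_{t\in W}\|\tilde\vom_t\|^2]\le3HG^2p_k$. The last two terms involve sums of martingale differences, so each of them has second moment at most $3HR^2G^2p_k$. They vanish when $W=\varnothing$, so by the Cauchy--Schwarz inequality each has expectation at most $RG\sqrt{3H}\,p_k$. Altogether,
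\[
\bE[\Reg(W)]\le(\tfrac12+\tfrac12+1+1)RG\sqrt{3H}\,p_k\le6RG\sqrt H\,p_k.
\]
The lemma follows since $\sum_kp_k\le\bE[M]/H+1$.
\end{proof}

From now on, $W$ denotes an $H_1$-window. Let $Z_W$ be the sum of $\Reg(W)$ over the master and the $N-1$ fast learners. Let $Z_0$ be the sum of the slow learner's $\Reg$ over all $H_0$-windows. By Lemma~\ref{lem:regret} and the choice of $H_1$ and $H_0$,
\begin{equation}\label{eq:errors}
\bE\Big[\sum_WZ_W\Big]\le\xi(\bE[M]+H_0)
\qquad\text{and}\qquad
\bE[Z_0]\le\xi(\bE[M]+H_0).
\end{equation}
Next, we show that the slow learner is almost stationary within a window. Let $\vx_W$ be its point in the first step of $W$, and define
\[
\Delta_W=\max_{t\in W}\|\vx_{t,0}-\vx_W\|
\qquad\text{and}\qquad
Z_\Delta=\frac{6RH_1}{\delta^2}\sum_W\Delta_W.
\]

\begin{lemma}\label{lem:stable}
$\bE[Z_\Delta]\le\xi(\bE[M]+H_0)$.
\end{lemma}
\begin{proof}
Let $W$ be the $k$-th window, and let $p_k$ be as before. Let $\tau$ be the first step of $W$ with $\|\vx_{\tau,0}-\vx_W\|>\zeta$, or the last step of $W$ if there is no such step. The event $\{t\in W,\ t<\tau\}$ is determined by $\cH_t$. We sum~\eqref{eq:step} with $\vy=\vx_W$ over these steps and take expectations. Using~\eqref{eq:moments}, \eqref{eq:window} and the bound $\eta G\le R/\sqrt{H_0}$ for $\eta=\eta(H_0)$, we get
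\[
\zeta^2\Pr[\Delta_W>\zeta]\le(2\eta RG+\eta^2G^2)\cdot3H_1p_k\le\frac{9R^2H_1}{\sqrt{H_0}}\,p_k=\frac{\zeta^3}{R}\,p_k.
\]
Since $\Delta_W\le R$ always holds, $\bE[\Delta_W]\le2\zeta p_k$. Summing over $k$ gives $\bE[Z_\Delta]\le\frac{12R\zeta}{\delta^2}(\bE[M]+H_1)$, and $12R\zeta/\delta^2=\xi$.
\end{proof}

The next two lemmata hold for every outcome of the randomness. Fix an outcome, let $\vo\in\cK$ attain $\OPT$, and let $\vy=(1-\delta)\vo+\delta\vc\in\cK'$. Let $\vs_t$ be the share vector of $\hat F_t$ at $\vy$. For every window $W$, define
\[
\vs_W=\sum_{t\in W}\vs_t,\qquad O_W=\sum_{t\in W}\hat F_t(\vy)=\vs_W([n]),\qquad A_W=\sum_{t\in W}a_t,
\]
and let $S_W$ be the sum of the $r$ largest entries of $\vs_W$. Finally, let $O=\sum_WO_W$, $A=\sum_WA_W$ and $B=\sum_tf_{t,0}$. Lemmata~\ref{lem:basic}(c) and~\ref{lem:smooth} show that
\begin{equation}\label{eq:comparator}
O\ge(1-\delta)^4\cdot\OPT.
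\end{equation}

\begin{lemma}\label{lem:fast}
Every window $W$ obeys
\[
4A_W\ge\mu O_W+\tfrac14S_W-4Z_W
\qquad\text{and}\qquad
\theta A_W\ge\tfrac{\gamma}{20}O_W-Z_W.
\]
\end{lemma}
\begin{proof}
Let $j$ be a fast learner with $\vy\in L_j$. The master's $\Reg(W)$ is at least $\sum_{t\in W}f_{t,j}-A_W$, and the $\Reg(W)$ of learner $j$ is at least $\sum_{t\in W}\ip{\vg_{t,j}}{\vy-\vx_{t,j}}$. Hence, summing Lemma~\ref{lem:compare} over $W$ yields
\[
4A_W\ge(1-\|\vb_j\|_\infty)O_W+h_{\vs_W}(\vb_j)+\tfrac12\sum_{t\in W}h_{\vs_t}(\vx_{t,j})-4Z_W.
\]
Apply Lemma~\ref{lem:guess} to $\vy$ and the indices of the $r$ largest entries of $\vs_W$. For the learner whose domain is the resulting set $L$, the last display gives the first inequality.

For the learner with base point $\vc$, the display gives $4A_W\ge h_{\vs_W}(\vc)-4Z_W$. We have $Q(\vc)\le2$ by Lemma~\ref{lem:center}(b), so Lemma~\ref{lem:three} applies to $\vc$. Adding four times the first inequality, we obtain
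\[
20A_W\ge4\mu O_W+S_W+h_{\vs_W}(\vc)-20Z_W\ge(4\mu+\gamma)O_W-20Z_W.
\]
It remains to multiply by $\theta/20$ and recall that $\theta\le1$.
\end{proof}

\begin{lemma}\label{lem:slow}
$4B+\theta A\ge(\mu+\frac\gamma4)O-\frac14\sum_WS_W-5\sum_WZ_W-Z_0-Z_\Delta$.
\end{lemma}
\begin{proof}
For the slow learner, $\vom_t=\vg_{t,0}+\theta a_t\nabla\Psi(\vx_{t,0})$ and $\sum_t\ip{\vom_t}{\vy-\vx_{t,0}}\le Z_0$. Together with Lemma~\ref{lem:compare} and~\eqref{eq:barrier}, this gives
\begin{equation}\label{eq:slow}
4B+\theta A\ge\mu O+\sum_{t=1}^T\big[\tfrac12h_{\vs_t}(\vx_{t,0})+\theta a_tQ(\vx_{t,0})\big]-Z_0.
\end{equation}
All points of $\cK'$ dominate $\delta\vc$. Thus, Lemma~\ref{lem:center}(c) shows that, for all $\vx,\vx'\in\cK'$,
\[
\frac{|x_i-x_i'|}{y_i}\le\frac{\|\vx-\vx'\|}{\delta}
\qquad\text{and}\qquad
\Big|\frac{y_i}{x_i}-\frac{y_i}{x_i'}\Big|\le\frac{(R+1)\|\vx-\vx'\|}{\delta^2}.
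\]
Both $\vs_t([n])$ and $\theta a_t$ lie in $[0,M_t]$, so the function $\frac12h_{\vs_t}+\theta a_tQ$ is $(3RM_t/\delta^2)$-Lipschitz on $\cK'$. By~\eqref{eq:window}, the sum in~\eqref{eq:slow} is therefore at least
\[
\sum_W\big[\tfrac12h_{\vs_W}(\vx_W)+\theta A_WQ(\vx_W)\big]-Z_\Delta.
\]
Consider the term of a single window, and note that both its summands are non-negative. If $Q(\vx_W)\le5$, then the first summand is at least $\frac14(\gamma O_W-S_W)$ by Lemma~\ref{lem:three}. Otherwise, the second summand is at least $5\theta A_W\ge\frac\gamma4O_W-5Z_W$ by Lemma~\ref{lem:fast}. In both cases the term is at least $\frac\gamma4O_W-\frac14S_W-5Z_W$, which proves the lemma.
\end{proof}

The quantity $\sum_WS_W$ appears with opposite signs in the last two lemmata. This is why the algorithm splits its play evenly between the two speeds.

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Sum the first inequality of Lemma~\ref{lem:fast} over all windows, and add Lemma~\ref{lem:slow}. This gives
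\[
(4+\theta)(A+B)\ge(2\mu+\tfrac\gamma4)O-Z,
\qquad\text{where}\qquad
Z=9\sum_WZ_W+Z_0+Z_\Delta.
\]
By~\eqref{eq:errors} and Lemma~\ref{lem:stable}, $\bE[Z]\le11\xi(\bE[M]+H_0)$. Since $\frac1{4+\theta}\ge\frac14-\frac\theta{16}$ and $\theta(\mu+\frac\gamma8)\le\frac\gamma4$, we also have
\[
\frac{\mu+\gamma/8}{4+\theta}\ge\frac\mu4+\frac\gamma{32}-\frac\gamma{64}=\frac\mu4+\frac\gamma{64}.
\]
Therefore, $\frac12(A+B)\ge(\frac\mu4+\frac\gamma{64})O-Z/8$. Combining this with~\eqref{eq:reward}, \eqref{eq:clock} and~\eqref{eq:comparator} yields
\[
\bE\Big[\sum_{t=1}^TF_t(\vz_t)\Big]\ge\Big[(1-\delta)^5\Big(\frac\mu4+\frac\gamma{64}\Big)-8\xi R^2\Big]\cdot\bE[\OPT]-2\xi H_0.
\]
Finally, $(1-\delta)^5\ge1-\eps$, $\frac\mu4+\frac\gamma{64}\le\frac{17}{64}$ and $8\xi R^2=\frac\eps4$. Hence, the coefficient of $\bE[\OPT]$ is at least
\[
\frac\mu4+\frac{100-17-16}{64}\,\eps\ge\frac\mu4+\eps,
\]
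and the additive term is at most $H_0$.
\end{proof}

\section{Inapproximability}\label{sec:hard}

In this section we show that the running times in Theorems~\ref{thm:offline} and~\ref{thm:online} are optimal up to the constant in the exponent. Let $k=\lfloor(n-1)/2\rfloor$. We write a point of $[0,1]^n$ as $(\va,\vb,\vz)$, where $\va,\vb\in[0,1]^k$ and $\vz$ consists of the remaining one or two coordinates. The objective is
\[
F(\va,\vb,\vz)=\sum_{i=1}^ka_i(1-b_i).
\]
This is the multilinear extension of the directed cut function from which the constructions of~\cite{Von,MF} start. It is non-negative, DR-submodular and $1$-smooth. Unlike those works, we do not perturb it, and we reveal it to the algorithm.

\begin{theorem}\label{thm:hard}
Let $m\in[0,1]$ and $\eps\in(0,\frac12]$. Suppose that a randomized algorithm makes at most $q$ oracle calls, and outputs a feasible $(\frac14(1-m)+\eps)$-approximate maximizer of $F$ in expectation, for every compact convex set $\cK\subseteq[0,1]^n$ with $\min_{\vx\in\cK}\|\vx\|_\infty=m$ and $\max_{\vx\in\cK}F(\vx)\ge1$. Then
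\[
q+1\ge\frac{\eps}{2n}\cdot(1/\eps)^{\eps^2n/256}.
\]
\end{theorem}

The theorem is trivial if $\eps^2n\le256$, so assume otherwise. Then $k\ge n/4$ and $\eps k\ge4$. Set $\ell=\lfloor\eps k/4\rfloor$ and $\kappa=\ell/k$, so that $\eps/8\le\kappa\le\eps/4$ and $\kappa\ell=\kappa^2k\ge\eps^2n/256>1$. Define
\[
\cP=\Big\{\vv\in[0,1]^k:\sum_iv_i=\ell,\ \|\vv-\kappa\one\|_2^2\le\kappa\ell\Big\},
\qquad
\vy(\vv)=(\vv,\one-\vv,m\one),
\qquad
\vu=(\mathbf0,m\one,m\one).
\]
Our instances are the set $\cK_0=\conv(\{\vu\}\cup\vy(\cP))$ and, for every $S\subseteq[k]$ of size $\ell$, the set
\[
\cK_S=\conv(\cK_0\cup\{\vy(\one_S)\}).
\]
In each of these sets the minimum $\ell_\infty$-norm is exactly $m$, because $\|\vu\|_\infty=m$ and the last coordinate of every point equals $m$. The maximum of $F$ over each of them is at least $F(\vy(\kappa\one))=\kappa\ell>1$. We first show that the additional vertex of $\cK_S$ is much better than all of $\cK_0$.

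\begin{lemma}\label{lem:gap}
$F(\vy(\one_S))=\ell$, while $F(\vx)\le(\frac14(1-m)+\frac\eps2)\ell$ for every $\vx\in\cK_0$.
\end{lemma}
\begin{proof}
The first claim is immediate. Every $\vx\in\cK_0$ has the form $(1-\lambda)\vu+\lambda\vy(\vv)$ with $\vv\in\cP$ and $\lambda\in[0,1]$. For this point, $a_i=\lambda v_i$ and $1-b_i=(1-\lambda)(1-m)+\lambda v_i$. Since $\|\vv\|_2^2=\kappa\ell+\|\vv-\kappa\one\|_2^2\le2\kappa\ell$, we get
\[
F(\vx)=\lambda(1-\lambda)(1-m)\ell+\lambda^2\|\vv\|_2^2\le\big(\tfrac14(1-m)+2\kappa\big)\ell.\qedhere
\]
\end{proof}

Next, we show that an oracle call is unlikely to detect this vertex. The argument bounds the size of a family through the entropy of its mean, in the spirit of Csisz\'ar~\cite{Csi}. Let $p=n\cdot\eps^{\eps^2n/256}$.

\begin{lemma}\label{lem:entropy}
Let $\cS$ be a non-empty family of $\ell$-subsets of $[k]$ whose mean $\vv=|\cS|^{-1}\sum_{S\in\cS}\one_S$ is not in $\cP$. Then $|\cS|\le p\binom k\ell$.
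\end{lemma}
\begin{proof}
Let $\Ent(v)$ be the binary entropy function, and let $D(v)$ be the relative entropy of a Bernoulli$(v)$ variable with respect to a Bernoulli$(\kappa)$ variable, both with natural logarithms. Subadditivity of entropy and the equality $\sum_iv_i=\kappa k$ give
\[
\ln|\cS|\le\sum_i\Ent(v_i)=k\Ent(\kappa)-\sum_iD(v_i).
\]
We have $D(\kappa)=D'(\kappa)=0$ and $D''(v)=1/(v(1-v))\ge1/v$. Since $\kappa+z(v-\kappa)\le\kappa+z$ for $z\ge0$, Taylor's formula shows that
\[
D(v)\ge(v-\kappa)^2\int_0^1\frac{1-z}{\kappa+z}\,dz\ge(v-\kappa)^2\Big(\ln\frac1\kappa-1\Big)\ge(v-\kappa)^2\ln\frac1\eps.
\]
As $\vv\notin\cP$, it must be that $\|\vv-\kappa\one\|_2^2>\kappa\ell\ge\eps^2n/256$. The lemma now follows from the standard estimate $\binom k\ell\ge e^{k\Ent(\kappa)}/(k+1)$.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $\cC$ be a convex set disjoint from $\cK_0$. For a uniformly random set $S$ of size $\ell$, $\Pr[\cC\cap\cK_S\ne\varnothing]\le p$.
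\end{lemma}
\begin{proof}
Let $\cS$ be the family of sets $S$ for which $\cC$ meets $\cK_S$. We may assume that $\cS$ is non-empty. Let $\vv$ be its mean. For every $S\in\cS$ there is a point $\vx_S=\lambda_S\vy(\one_S)+(1-\lambda_S)\vw_S$ in $\cC$, where $\vw_S\in\cK_0$ and $\lambda_S\in(0,1]$. Since the map $\vy(\cdot)$ is affine,
\[
\sum_{S\in\cS}\frac{\vx_S}{\lambda_S}=|\cS|\cdot\vy(\vv)+\sum_{S\in\cS}\Big(\frac1{\lambda_S}-1\Big)\vw_S.
\]
After division by $\sum_S1/\lambda_S$, both sides are convex combinations. The left side is then in $\cC$, and the right side would be in $\cK_0$ if $\vv$ were in $\cP$. Hence $\vv\notin\cP$, and Lemma~\ref{lem:entropy} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix an oracle for $\cK_0$. Let the oracle for $\cK_S$ repeat the answer of this oracle whenever that answer is also a minimizer over $\cK_S$, and return an arbitrary minimizer otherwise.

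Fix the random choices of the algorithm and run it on $\cK_0$. It outputs a point of $\cK_0$. For each call $\phi$ in this run, with answer $\vx_\phi$, the set $\{\vx:\phi(\vx)<\phi(\vx_\phi)\}$ is convex and disjoint from $\cK_0$. If $\cK_S$ meets none of these sets, then the run on $\cK_S$ is identical to the run on $\cK_0$. By Lemma~\ref{lem:shadow}, this is the case with probability at least $1-qp$ over a uniformly random $S$.

Lemma~\ref{lem:gap} now shows that the expected approximation ratio on $\cK_S$, averaged over $S$, is at most $\frac14(1-m)+\frac\eps2+qp$. Therefore, $qp\ge\eps/2$, which implies the theorem.
\end{proof}

\noindent\textbf{Remark:} The proof remains valid if $\cP$ is replaced by the convex hull of the finitely many means of families that it contains. Thus, the theorem also holds for polytopes.

\begin{corollary}\label{cor:hard}
Let $m\in[0,1]$, and let $\eps=\eps(n)\le\frac12$ satisfy $\eps\sqrt n\to\infty$. No offline algorithm with $\poly(n)$ oracle calls has ratio $\frac14(1-m)+\eps$. Neither does an online algorithm with $\poly(n,T)$ oracle calls and regret $\poly(n)\cdot T^{1-\beta}$, for a constant $\beta>0$, even if $U=1$ and it knows all the objectives in advance.
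\end{corollary}
\begin{proof}
Write $\eps=C/\sqrt n$, where $C\to\infty$. The quantity $\eps^2n\ln(1/\eps)$ is at least $\frac14C^2\ln n$ if $C\le n^{1/4}$, and at least $\sqrt n\ln2$ otherwise. Hence, the bound of Theorem~\ref{thm:hard} is super-polynomial, and the same holds with $\eps/2$ in place of $\eps$. Given an online algorithm, run it with $F_t=F/n$ and output a uniformly random point among those it plays. The optimum of $F/n$ is at least $1/n$, so some $T=\poly(n)$ yields an offline algorithm with ratio $\frac14(1-m)+\frac\eps2$.
\end{proof}

Finally, a standard argument shows that the factor $U+\sigma\sqrt T$ in Theorem~\ref{thm:online} is necessary.

\begin{observation}\label{obs:regret}
Let $n\ge16$ and $\cK=\{\vx\ge0:\sum_ix_i\le1\}$, so that $m=0$. If $\sigma\le4U\sqrt T$, then every bandit algorithm has regret $\Omega(U+\sigma\sqrt T)$ at every ratio $\alpha\ge\frac14$.
\end{observation}
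\begin{proof}
Let $i\in[n]$ be uniformly random. If $F_1(\vx)=Ux_i$ and all later objectives are zero, then the regret is at least $(\frac14-\frac1{16})U$.

Next, assume $\sigma>0$, let $F_t(\vx)=\lambda x_i$ for all $t$, where $\lambda=\sigma/(4\sqrt T)$, and let the noise be Gaussian. Compare this with a run in which all objectives are zero. The relative entropy between the two runs is at most $T\lambda^2/(2\sigma^2)=1/32$, so their total variation distance is at most $1/8$ by Pinsker's inequality. In the zero run, the expectation of the average $i$-th coordinate played is at most $1/16$. Hence, the expected reward is at most $(\frac1{16}+\frac18)\lambda T$, and the regret is at least $\lambda T/16=\sigma\sqrt T/64$.
\end{proof}

\section{Conclusion}

We have determined, up to a constant in the exponent, the cost of exceeding the ratio $\frac14(1-m)$ by $\eps$ when the convex set is given by an oracle. The best ratio attainable in polynomial time can also be attained online from bandit feedback, with a regret that grows with the horizon only because of observation noise. Two questions remain open. The first is the optimal dependence of the regret on $n$; we made no attempt to optimize our polynomial. The second is whether $n^{-1/2}$ remains the correct order of the surplus when $\cK$ is an explicit polytope and only the objective is hidden. Our algorithms apply in that model, but our lower bound does not.

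\appendix
\section{Missing Proofs of Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $\vz=(1-\lambda)\vx+\lambda\vy$. Then $\vx\vee\vz=(1-\lambda)\vx+\lambda(\vx\vee\vy)$ and $\vx\wedge\vz=(1-\lambda)\vx+\lambda(\vx\wedge\vy)$. Submodularity and concavity along non-negative directions give
\[
F(\vx)+F(\vz)\ge F(\vx\vee\vz)+F(\vx\wedge\vz)\ge2(1-\lambda)F(\vx)+\lambda F(\vx\vee\vy)+\lambda F(\vx\wedge\vy),
\]
which is~(a).

The other two parts use the following consequence of concavity and non-negativity. If $\vv\ge0$ or $\vv\le0$, and both $\va$ and $\va+\vv$ lie in the cube, then $F(\va+\lambda\vv)\ge(1-\lambda)F(\va)$.

For~(b), we may assume $\vx\ne0$. Apply this fact with $\va=\vy$, $\lambda=\|\vx\|_\infty$ and $\vv=(\vx\vee\vy-\vy)/\lambda$. The point $\vy+\vv$ is in the cube because $y_i+(x_i-y_i)/\lambda\le x_i/\lambda\le1$.

For~(c), apply it first with $\va=\vx$ and $\vv=\vx\vee\vy-\vx$, and then with $\va=\vx\vee\vz$ and $\vv=\vx\wedge\vy-\vx$. The two directions have disjoint supports, so the second application is valid, and it ends at $\vz$.
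\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
The affine hull of $\cK$ can be found with polynomially many linear optimizations. Awerbuch and Kleinberg~\cite{AK} showed that, given a linear optimization oracle for a compact set that spans a space of dimension $d+1$, one can find in polynomial time $d+1$ points of the set such that every point of the set is a linear combination of them with coefficients in $[-2,2]$. Applying this to $\{1\}\times\cK$ gives affinely independent points $\vv_0,\dots,\vv_d\in\cK$ with respect to which every point of $\cK$ has barycentric coordinates in $[-2,2]$. Let $\vc'$ be their average.

Every $\vw\in V$ can be written uniquely as $\sum_j\beta_j\vv_j$ with $\sum_j\beta_j=0$. Define the Euclidean norm $\|\vw\|=2(d+1)\|\beta\|_2$. The diameter of $\cK$ in this norm is at most $8(d+1)^{3/2}\le R$. If $\|\vw\|\le1$, then $\vc'+2\vw$ has non-negative barycentric coordinates, and so it belongs to $\cK$.

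Let $\vc^*$ maximize $\sum_i\ln x_i$ over $\cK$. This vector is positive because no coordinate vanishes on all of $\cK$. First-order optimality gives $\sum_iy_i/c_i^*\le n$ for every $\vy\in\cK$. The point $\vc=\frac12(\vc^*+\vc')$ now satisfies~(a) and~(b).

For a non-zero $\vv\in V$, both points $\vc\pm\vv/\|\vv\|$ are in $\cK$, and so they are non-negative. This proves the first claim of~(c), and the second claim follows by taking $\vv=\vy-\vc$.

Finally, for every $\vx\in\cK$ the point $\vx'=\vc-(\vx-\vc)/R$ is in $\cK$, and $\vc=\frac1{R+1}\vx+\frac R{R+1}\vx'$. Thus, (d) follows from Lemma~\ref{lem:basic}(c).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALNS} A.~Agarwal, H.~Luo, B.~Neyshabur and R.~E. Schapire. Corralling a band of bandit algorithms. In \emph{COLT}, 2017.
\bibitem{AD} V.~Aggarwal and D.~Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026.
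\bibitem{AL1} V.~Aggarwal and Y.~Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.
\bibitem{AL2} V.~Aggarwal and Y.~Lu. Online non-monotone DR-submodular maximization beyond $1/e$ with feasible gradient queries. arXiv:2609.02145, 2026.
\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.}, 74(1), 2008.
\bibitem{BGK} A.~Brieden, P.~Gritzmann, R.~Kannan, V.~Klee, L.~Lov\'asz and M.~Simonovits. Deterministic and randomized polynomial-time approximation of radii. \emph{Mathematika}, 48, 2001.
\bibitem{BZ} S.~Bruggmann and R.~Zenklusen. Submodular maximization through the lens of linear programming. arXiv:1711.11316, 2017.
\bibitem{BF} N.~Buchbinder and M.~Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. In \emph{STOC}, 2024.
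\bibitem{Csi} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.}, 12(3), 1984.
\bibitem{Du} D.~Du. Lyapunov function approach for approximation algorithm design and analysis: with applications in submodular maximization. arXiv preprint, 2022.
\bibitem{DTST} C.~D\"urr, N.~K. Th\u{a}ng, A.~Srivastav and L.~Tible. Non-monotone DR-submodular maximization over general convex sets. In \emph{IJCAI}, 2020.
\bibitem{FMV} U.~Feige, V.~S. Mirrokni and J.~Vondr\'ak. Maximizing non-monotone submodular functions. \emph{SIAM J. Comput.}, 40(4), 2011.
\bibitem{FNS} M.~Feldman, J.~Naor and R.~Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{FOCS}, 2011.
\bibitem{FKM} A.~D. Flaxman, A.~T. Kalai and H.~B. McMahan. Online convex optimization in the bandit setting: gradient descent without a gradient. In \emph{SODA}, 2005.
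\bibitem{HSK} H.~Hassani, M.~Soltanolkotabi and A.~Karbasi. Gradient methods for submodular maximization. In \emph{NeurIPS}, 2017.
\bibitem{MF} L.~Mualem and M.~Feldman. Resolving the approximability of offline and online non-monotone DR-submodular maximization over general convex sets. In \emph{AISTATS}, 2023. arXiv:2210.05965.
\bibitem{PA} M.~Pedramfar and V.~Aggarwal. From linear to linearizable optimization: a novel framework with applications to stationary and non-stationary DR-submodular optimization. In \emph{NeurIPS}, 2024. arXiv:2405.00065.
\bibitem{Svi} M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Oper. Res. Lett.}, 32(1), 2004.
\bibitem{TS} N.~K. Th\u{a}ng and A.~Srivastav. Online non-monotone DR-submodular maximization. In \emph{AAAI}, 2021.
\bibitem{Von} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 42(1), 2013.
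\bibitem{Zhang} Q.~Zhang, Z.~Wan, Z.~Deng, Z.~Chen, X.~Sun, J.~Zhang and Y.~Yang. Boosting gradient ascent for continuous DR-submodular maximization. arXiv:2401.08330, 2024.
\bibitem{Zin} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
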